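\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

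\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Finite groups acting on flag varieties of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a flag variety of a simple group of large rank is not equivariantly
birationally solid, and hence not rigid, for any finite group, apart from
projective spaces and possibly the Grassmannians $\Gr(k,p)$ with $p$ prime and $k\le5$.
\end{abstract}

\section{Introduction}\label{sec:intro}
The ground field is $\CC$. Let $X$ be a smooth Fano variety and let
$G\subset\Aut(X)$ be a finite group. One calls $X$ \emph{$G$-solid} if it is not
$G$-birational to a $G$-Mori fiber space with a base of positive dimension. It is
\emph{$G$-birationally rigid} if, moreover, it is the only $G$-Mori fiber space in its
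$G$-birational class. For a rational variety $X$, a solid action gives a finite
subgroup of the Cremona group that preserves no fibration into rationally connected varieties.

The first rational varieties to examine are the \emph{flag varieties}, that is,
projective homogeneous spaces of semisimple groups. We call a flag variety $X$
\emph{simple} if $\Aut^0(X)$ is a simple group. In small dimension there are many solid
and rigid actions. The groups for which $\PP^2$ and $\PP^3$ are rigid were determined
in \cite{Sakovics} and \cite{CS}; see also \cite{Pinardin} for surfaces, \cite{CSZ} for the
quadric threefold, and \cite{CDK} for toric varieties.
Cheltsov, Mangolte and Shramov asked for which finite groups $\PP^n$ is rigid
\cite[Question~1.3]{CMS}, and proved a finiteness result in each dimension.

\begin{theorem}[\cite{CMS}]
For $n\ge3$ there are, up to conjugacy, at most finitely many finite groups
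$G\subset\Aut(\PP^n)$ such that $\PP^n$ is $G$-birationally rigid.
\end{theorem}

Here we take up the same question, together with its analogue for solidity,
for all the other flag varieties. In large dimension the answer is almost
always that there is no such group.

\begin{theorem}\label{main}
There is a constant $n_0$ with the following property. Let $X$ be a simple flag variety
of dimension at least $n_0$ which is not a projective space, and let
$G\subset\Aut(X)$ be a finite group. If $X$ is $G$-solid, then
$X\simeq\Gr(k,p)$, where $p$ is a prime and $2\le k\le5$, and
\[
(\ZZ/p\ZZ)^2\subset G\subset(\ZZ/p\ZZ)^2\rtimes\SL_2(\FF_p)\subset\PGL_p(\CC),
\]
where $(\ZZ/p\ZZ)^2$ is the image of the Heisenberg group.
\end{theorem}

\begin{corollary}\label{cor:quadrics}
Among smooth quadrics, orthogonal Grassmannians and symplectic Grassmannians other than
projective spaces, only finitely many are $G$-solid, or $G$-birationally rigid,
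for some finite group $G$.
\end{corollary}

\begin{corollary}\label{cor:products}
Let $X$ be an arbitrary flag variety that is $G$-solid for some finite group $G$.
Then each simple factor of $X$ has dimension less than $n_0$, or is a projective space,
or is $\Gr(k,p)$ with $p$ prime and $2\le k\le5$.
\end{corollary}

The result falls short of a complete classification in three respects.
We do not treat projective spaces. We do not know whether the four remaining series of
Grassmannians contain solid examples of large dimension. We do not compute $n_0$.
The proof uses the classification of finite simple groups.

Section~\ref{sec:prelim} collects notation and estimates for characters.
Section~\ref{sec:MMP} shows how to obtain a $G$-Mori fiber space from a connected
subgroup normalized by $G$, or from an invariant linear system of small degree.
In Section~\ref{sec:actions} the first construction is used to restrict the structure
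of $G$, following the pattern of Aschbacher's theorem \cite{Aschbacher}.
In Section~\ref{sec:pencils} we construct invariant pencils by means of
Poincar\'e series centered at random points. The closest earlier result of this kind is
Tiep's proof \cite{Tiep} of Thompson's conjecture, which gives every finite
subgroup of $\GL_N(\CC)$ a semi-invariant of degree $O(N)$.
We need two sections that are independent on $X$, and their degree has to be less than the
anticanonical degree. Section~\ref{sec:Heisenberg} deals with Grassmannians $\Gr(k,p)$,
where such sections need not exist. Theorem~\ref{main} follows by combining
Corollary~\ref{cor:list} with Propositions~\ref{prop:pencils} and~\ref{prop:Heisenberg}.

\section{Preliminaries}\label{sec:prelim}
\noindent{\bf Notation.}
Let $V$ be a vector space of dimension $N$. We always assume that $N$ exceeds a
sufficiently large absolute constant. The symbols $O(\cdot)$ and $o(\cdot)$
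are uniform in the variety and the group. We consider the following varieties $X$.
\begin{itemize}
\item[(G)] The Grassmannian $\Gr(k,V)$, where $2\le k\le N/2$.
\item[(F)] The variety $\Fl(k,N-k;V)$ of flags $U\subset U'$ of dimensions $k$ and $N-k$,
where $1\le k<N/2$.
\item[(O)] The variety of $k$-planes isotropic for a non-degenerate symmetric form, where
$1\le k\le N/2$ and $N\ne2k+1$. If $N=2k$, we take one of its two components.
\item[(S)] The variety of $k$-planes isotropic for a symplectic form, where $2\le k\le N/2$.
\end{itemize}
We call (G) and (F) the \emph{linear} cases, and (O) and (S) the \emph{isotropic} cases.
Put $W=\Lambda^kV\otimes\Lambda^kV^*$ in case (F), and $W=\Lambda^kV$ otherwise.
Let $L$ be the hyperplane bundle of the Pl\"ucker embedding $X\subset\PP(W)$.
Then $-K_X\sim\iota L$, where
\[
\begin{array}{c|cccc}
&\text{(G)}&\text{(F)}&\text{(O)}&\text{(S)}\\\hline
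\iota&N&N-k&N-k-1&N-k+1\\
\dim X&k(N-k)&k(2N-3k)&k(N-k)-\binom{k+1}2&k(N-k)-\binom k2
\end{array}
\]
In particular, $\iota\ge N/2-1$. A quadric has dimension $N-2$, and
$\dim X\ge2N-7$ in all other cases.

The automorphism groups are described in \cite{Demazure}. In the linear cases,
$\PGL(V)$ has index at most $2$ in $\Aut(X)$, and the remaining elements are dualities.
In the isotropic cases, $\Aut(X)\subset\Iso(V)/\{\pm1\}$, where $\Iso(V)$ is the
isometry group of the form. For a finite group $G\subset\Aut(X)$ we put
$G_0=G\cap\PGL(V)$. In the isotropic cases, $\tilde G$ is the preimage of $G=G_0$ in $\Iso(V)$.

\medskip\noindent{\bf Basic groups.}
Let $E$ be a Hermitian space of dimension $a$. Operators are measured by the
Hilbert--Schmidt norm. For a unitary operator $g$ put
\[
\delta(g)=1-\frac{|\tr g|^2}{a^2},\qquad
\ell(g)=a\,\delta(g)=\min_{\lambda\in\CC}\|g-\lambda\|^2 .
\]
These numbers depend only on the image of $g$ in $\PGL(E)$, so they are defined on
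every finite subgroup of $\PGL(E)$. The number $\sqrt{\delta(g)}$ is the sine of the angle
between the lines spanned by $g$ and $1$ in $\End(E)$. Hence $\sqrt\delta$ is subadditive,
and it is invariant under conjugation and inversion.

Call a finite group $\Gamma\subset\PGL(E)$ \emph{basic} if it has an irreducible normal
subgroup $M$ which is either elementary abelian or non-abelian simple.

In the first case $a=p^m$ and $M\simeq(\ZZ/p\ZZ)^{2m}$. Lifts of the elements of $M$ form
an orthogonal basis of $\End(E)$, and $\Gamma/M\subset\Sp_{2m}(\FF_p)$.
We say that $\Gamma$ is of \emph{Heisenberg type} if $m=1$.
Conjugation by $g\in\Gamma$ permutes this basis up to scalars, and on the centralizer
$C_M(g)$ the scalars form a character. Taking the trace on $\End(E)$ gives
\begin{equation}\label{eq:trace}
|\tr g|^2\in\{0,\ |C_M(g)|\},\qquad \tr g=0\quad\text{for } g\in M\setminus\{1\}.
\end{equation}

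In the second case $M$ has trivial centralizer in $\PGL(E)$, so $\Gamma\subset\Aut(M)$.
We say that $\Gamma$ is \emph{standard} if $M$ is the alternating group $\Alt_{a+1}$
acting on the hyperplane $\sum x_i=0$ in $\CC^{a+1}$.

Finally, $e(\Gamma)$ denotes the order of the class in $H^2(\Gamma,\CC^*)$ of the
projective representation $E$.

\begin{lemma}\label{lem:basic}
Let $\Gamma\subset\PGL(E)$ be basic and not standard. As $a\to\infty$, the following hold.
\begin{enumerate}
\item For every fixed $c>0$ one has $\sum_{g\in\Gamma\setminus\{1\}}\exp(-c\,\ell(g))=o(1)$.
\item If $\Gamma$ is not of Heisenberg type, then $e(\Gamma)=o(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be abelian. Then $\log|\Gamma|=O(\log^2a)$, and $\delta(g)\ge1/2$ for
$g\ne1$ by \eqref{eq:trace}. This gives (i). For odd $p$, the normalizer of $M$ is the image
of $p^{1+2m}\rtimes\Sp_{2m}(\FF_p)$ in a Weil representation \cite{Gerardin}, so
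$e(\Gamma)$ divides $p$. For $p=2$, it is the image of the complex Clifford group,
whose scalars have order dividing $8$ \cite{NRS}, so $e(\Gamma)$ divides $8$.
This gives (ii).

Let $M$ be non-abelian simple. Assume first that $M$ is not an alternating group $\Alt_m$
with $a<m^4$. Then
\[
\log|M|=O(a^{1/4}\log a).
\]
This is clear for alternating and sporadic groups. For groups of Lie type, the lower bounds
for projective degrees in \cite{LandazuriSeitz} give $\log|M|=O(\log^2a)$.
The orders of $\Out(M)$ and of the Schur multiplier of $M$ are $O(\log|M|)$;
see the tables in \cite[\S5.1]{KL}. By restriction and corestriction, $e(\Gamma)$
divides the product of these orders. This gives (ii).

The mean of $|\tr|^2$ over $M$ is $1$, so some element of $M$ has $\delta\ge3/4$.
If $g\in\Gamma\setminus\{1\}$, then some commutator $[g,h]$ with $h\in M$ is a
non-trivial element of $M$. By \cite[Theorem~1.1]{LiebeckShalev}, every element of $M$
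is a product of $O(\log|M|)$ conjugates of any given non-trivial element.
Subadditivity now gives $\delta(g)\ge c_1/\log^2|M|$, with $c_1>0$ absolute.
So $\ell(g)\ge c_2a^{1/2}/\log^2a$, whereas $\log|\Gamma|=O(a^{1/4}\log a)$.
This gives (i).

It remains to consider $M=\Alt_m$ with $a<m^4$. Here $m\to\infty$.
Roichman's theorem \cite[Theorem~1]{Roichman} provides absolute constants $b>0$ and $0<q<1$
such that the irreducible character of $\Sym_m$ attached to a partition $\lambda$ satisfies
\begin{equation}\label{eq:Roichman}
\frac{|\chi^\lambda(g)|}{\chi^\lambda(1)}\le
\max\Bigl\{q,\frac{\lambda_1}m,\frac{\lambda_1'}m\Bigr\}^{b\,\supp(g)} .
\end{equation}
Here $\lambda'$ is the conjugate partition and $\supp(g)$ is the number of points moved by $g$.
If $\lambda=\lambda'$, then $\lambda_1\le(m+1)/2$, and $\chi^\lambda(g)=\pm1$
when the cycle lengths of $g$ are the diagonal hook lengths of $\lambda$.
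Such a permutation moves at least $m-1$ points, so $\chi^\lambda(1)$ is exponentially
large in $m$. Faithful representations of the double cover of $\Alt_m$ have degree at least
$2^{(m-3)/2}$ \cite{Schur}. Therefore $E$ is the restriction to $\Alt_m$ of an irreducible
representation of $\Sym_m$. The group $\Gamma\subset\Sym_m$ acts on $\PP(E)$ through this
representation, and $e(\Gamma)=1$.

Since $\Gamma$ is not standard, $a\ge m(m-3)/2$ \cite{Rasala}.
Since $\lambda_1,\lambda_1'\le m-1$, inequality \eqref{eq:Roichman} gives
$\delta(g)\ge c_3\supp(g)/m$. Hence $\ell(g)\ge c_4m\supp(g)$.
At most $m^s$ permutations move exactly $s$ points. So the sum in (i) is at most
$\sum_{s\ge2}m^s\exp(-cc_4ms)=o(1)$.
\end{proof}

\section{$G$-equivariant fibrations}\label{sec:MMP}
We use the equivariant minimal model program in the following form.

\begin{lemma}\label{lem:MMP}
Let $X\dashrightarrow Z$ be a dominant $G$-equivariant rational map with
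$0<\dim Z<\dim X$. If the component of the fiber through a general point of $X$
is uniruled, then $X$ is not $G$-solid.
\end{lemma}

\begin{proof}
After equivariant compactification and resolution, the map becomes a morphism
$\tilde X\to Z$ of projective varieties with $\tilde X$ smooth. The divisor
$K_{\tilde X}$ is not pseudo-effective over $Z$. So the $G$-equivariant minimal model
program over $Z$ ends with a $G$-Mori fiber space
(\cite[Corollary~1.3.3]{BCHM}, \cite{Prokhorov}). Its base dominates $Z$.
\end{proof}

\begin{corollary}\label{cor:list}
A $G$-solid simple flag variety of sufficiently large dimension is a projective space or
one of the varieties \textup{(G)}, \textup{(F)}, \textup{(O)}, \textup{(S)} with $N$ large.
\end{corollary}

\begin{proof}
The group $\Aut^0(X)$ is classical of large rank. The variety $X$ is given by a set of
nodes of its Dynkin diagram, and $G$ permutes these nodes. If there are several orbits,
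Lemma~\ref{lem:MMP} applies to the projection onto the flag variety given by one of them.
A single orbit gives one of the listed varieties.
\end{proof}

Lemma~\ref{lem:MMP} also reduces Corollary~\ref{cor:products} to Theorem~\ref{main}.
Indeed, $G$ permutes the simple factors of $X$. Suppose that a factor $Y$ is not solid for
the group induced on it by its stabilizer, and let $Y\dashrightarrow Z$ be the resulting
fibration. The lemma applies to the product of the translates of this fibration over
the orbit of $Y$.

\medskip\noindent{\bf Standing assumption.}
In the rest of the paper, $X$ is one of (G), (F), (O), (S).

\begin{lemma}\label{lem:connected}
If $X$ is $G$-solid, then every non-trivial connected closed subgroup $H\subset\Aut(X)$
normalized by $G$ has a dense orbit on $X$. In particular, $\dim H\ge\dim X$, and $H$ is not a torus.
\end{lemma}

\begin{proof}
Orbits of $H$ are unirational. If there is no dense orbit, Lemma~\ref{lem:MMP} applies to the
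rational quotient $X\dashrightarrow X/H$. The rank of $\Aut^0(X)$ is less than $\dim X$.
\end{proof}

\begin{lemma}\label{lem:system}
Suppose that a $G$-invariant linear subsystem of $|dL|$ defines a rational map whose image has
dimension $m$, where $0<m<\dim X$ and $md<\iota$. Then $X$ is not $G$-solid.
\end{lemma}

\begin{proof}
Let $x\in X$ be general. Choose sections $s_1,\dots,s_m$ in the system that vanish at $x$ and
have independent differentials there. Let $F_i$ be the normalization of the component of
$\{s_1=\dots=s_i=0\}$ through $x$. Then $F_0=X$, and $F_m$ is birational to the component
of the fiber through $x$. We claim that
\[
K_{F_i}+\Delta_i\sim_{\QQ}(K_X+idL)|_{F_i}
\]
for an effective $\QQ$-divisor $\Delta_i$ whose support misses $x$. Take $\Delta_0=0$.
The divisor $\Delta_{i-1}+\operatorname{div}(s_i)$ on $F_{i-1}$ is effective. It has a
unique component through $x$, and this component has coefficient $1$ and normalization $F_i$.
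The claim follows by adjunction, because the different of an effective divisor on a
normal variety is effective \cite[\S4.1]{Kollar}.

Thus $-(K_{F_m}+\Delta_m)$ is ample. So $K_{F_m}$ is negative on general complete
intersection curves, and $F_m$ is uniruled \cite{MM}. Apply Lemma~\ref{lem:MMP}.
\end{proof}

We say that a rational function on $X$ has \emph{degree at most $d$} if it is a ratio of
two sections of $L^{\otimes d}$.

\begin{corollary}\label{cor:function}
Let $G'\subset G$ be a subgroup of index $r$. If there is a non-constant $G'$-invariant
rational function $u$ of degree at most $d$, and $rd<\iota$, then $X$ is not $G$-solid.
\end{corollary}

\begin{proof}
The elementary symmetric functions of the $r$ translates of $u$ are $G$-invariant and have
degree at most $rd$. One of them is non-constant. Apply Lemma~\ref{lem:system} to the
pencil that it defines. The pencil is $G$-invariant after removal of its fixed part, and
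the proof of that lemma uses only the equivariance of the rational map.
\end{proof}

\section{Actions on flag varieties}\label{sec:actions}
This section is devoted to the following description of $G$.

\begin{proposition}\label{prop:structure}
Assume that $X$ is $G$-solid.
\begin{enumerate}
\item In the linear cases, $G_0\subset\PGL(V)$ is basic.
\item In the isotropic cases, there is an orthogonal decomposition
$V=V_0\perp V_1\perp\dots\perp V_t$, $0\le t<100$, with the following properties.
The group $\tilde G$ acts on $V_0$ by signed permutations of an orthonormal basis,
and $V_0=0$ in case \textup{(S)}. The group $\tilde G$ permutes $V_1,\dots,V_t$. For $j\ge1$
one has $\dim V_j>N/100$, and the stabilizer of $V_j$ induces a basic
subgroup of $\PGL(V_j)$.
\end{enumerate}
\end{proposition}

In the isotropic cases, choose a decomposition of $V$ into pairwise orthogonal non-zero
subspaces permuted by $\tilde G$, with as many summands as possible. We call the summands
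\emph{blocks}. In the linear cases, the only block is $V$. A block is \emph{large} if its
dimension exceeds $N/100$.

\begin{lemma}\label{lem:blocks}
If $X$ is $G$-solid, then every block is large or one-dimensional.
\end{lemma}

\begin{proof}
Suppose that a block $E$ has $2\le\dim E\le N/100$. Let $H$ be the product of the
groups $\Iso(gE)^0$ over the orbit of $E$. It is non-trivial, connected and normalized
by $G$. By Lemma~\ref{lem:connected}, it suffices to show that $H$ has no dense orbit.

Split the orthogonal complement of the sum of the blocks $gE$ into non-degenerate lines or
planes. Grouping all these summands together, we get $V=E_1\perp\dots\perp E_{10}$ with
\[
0.09N\le\dim E_i\le0.11N,\qquad H\subset H^+:=\prod_{i=1}^{10}\Iso(E_i)^0 .
\]
If $k\ge0.08N$, then
\[
\dim X\ge k\Bigl(N-\frac{3k+1}2\Bigr)\ge0.07N^2>\frac{N(0.11N+1)}2\ge\dim H^+ .
\]

Let $k<0.08N$. Let $\mathcal T$ be the space of tuples $(\beta_1,\dots,\beta_{10})$ of
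bilinear forms on $\CC^k$ with $\sum\beta_i=0$, symmetric in case (O) and skew in case (S).
Given $U\in X$ with a basis, pull back the forms on the $E_i$ by the projections $U\to E_i$.
This defines a map from the frame bundle over $X$ to $\mathcal T$, which is $H^+$-invariant and
$\GL_k$-equivariant. It is dominant, because $\dim E_i\ge k+1$, so that a general form
on $\CC^k$ is induced by an embedding into $E_i$. A dense $H^+$-orbit on $X$ would thus give a
dense $\GL_k$-orbit on $\mathcal T$. But $\dim\mathcal T=9k(k\pm1)/2>k^2$, since
$k\ge2$ in case (S).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Let $V_0$ be the sum of the one-dimensional blocks. Let $E$ be a large block, let
$a=\dim E$, and let $\Gamma\subset\PGL(E)$ be the group induced by the stabilizer of $E$ in
$G_0$. By Lemma~\ref{lem:blocks}, it remains to show that $\Gamma$ is basic.

We have $\Gamma\ne1$. In the isotropic cases this follows from the maximality of the
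decomposition. In the linear cases it follows from Corollary~\ref{cor:function} with
$G'=G_0$ and $d=1$. Let $M\subset\Gamma$ be minimal among the non-trivial subgroups
normalized by the stabilizer $G_E$ of $E$ in $G$. Then $M$ is either elementary abelian or
a product of non-abelian simple groups permuted transitively by $G_E$.

The group $G_E$ acts on $\End(E)$ by automorphisms and, for dualities, by
anti-automorphisms. It preserves the semisimple subalgebra $\cA$ spanned by the lifts of $M$.
In the isotropic cases $\cA$ is also stable under the involution $x\mapsto x^\dagger$
adjoint to the bilinear form.

To a semisimple subalgebra $\cB\subset\End(E)$ we attach a connected group $H(\cB)$.
In the linear cases it is the image of $\cB^\times$ in $\PGL(V)$. In the isotropic cases
we require $\cB^\dagger=\cB$, and $H(\cB)$ is the identity component of
$\{x\in\cB: x^\dagger x=1\}$, acting trivially on the other blocks.
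If $\cB$ is a matrix algebra of degree $b\ge2$, then $H(\cB)$ is $\PGL_b$,
$\SO_b$ or $\Sp_b$. In particular, it is non-trivial.
If such a group, or a commuting product of such groups, is normalized by $G_E$, then the
product of its conjugates over the orbit of $E$ is normalized by $G$. We denote this last
product by $H$. There are at most $N/a$ blocks in the orbit.

We claim that $\cA$ is simple. Let $\mathcal Z$ be its center. Since $H(\mathcal Z)$ is a
torus, it is trivial by Lemma~\ref{lem:connected}. In the linear cases this means that
$\mathcal Z=\CC$. In the isotropic cases it means that all primitive idempotents of
$\mathcal Z$ are self-adjoint. Their images then form an orthogonal decomposition of $E$
preserved by $G_E$. By maximality, again $\mathcal Z=\CC$.

Next, $\cA=\End(E)$. Otherwise one of $\cA$ and its commutant is a matrix algebra $\cB$ of
degree $b$ with $2\le b\le\sqrt a$. The resulting group $H$ has dimension less than $N$ in
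the linear cases, and at most $N/2+N/(2\sqrt a)$ in the isotropic cases. Both bounds are
less than $\dim X$, contrary to Lemma~\ref{lem:connected}.

Thus $M$ is irreducible. It remains to exclude the case where $M$ is a product of $s\ge2$
non-abelian simple groups. Lifts of distinct factors commute, since the factors are perfect.
Hence $\End(E)=\cA_1\otimes\dots\otimes\cA_s$, where $\cA_i$ is spanned by the lifts of
the $i$-th factor and has degree $b=a^{1/s}$. Form $H$ from $\prod H(\cA_i)$.
If $s\ge3$, then
\[
\dim H\le(N/a)\,a^{2/3}\log_2a<\dim X.
\]
If $s=2$, then $\dim H=2N-2$ in the linear cases and $\dim H\le N+10\sqrt N$ in the
isotropic cases. So $\dim H\ge\dim X$ leaves three varieties. On each of them we exhibit
a non-constant $H$-invariant function, contrary to Lemma~\ref{lem:connected}.
We regard elements of $E$ as $b\times b$ matrices.

If $X=\Gr(2,V)$, send the plane spanned by $x$ and $y$ to the binary form
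$\det(\lambda x+\mu y)$. All binary forms of degree $b$ occur, and they have moduli
since $b\ge4$.

If $X=\Fl(1,N-1;V)$, a point is given by a pair of matrices $(x,y)$ with $\tr(xy)=0$.
Take the function $(\tr z^2)^3/(\tr z^3)^2$, where $z=xy$.

If $X$ is a quadric, the form on $E$ is the tensor product of two forms of the same symmetry.
Let $x$ be the $E$-component of a vector, viewed as a map between the two factors.
Take the same function with $z=x^\dagger x$. The trace of $z$ is proportional to the
quadratic form on $E$. Taking $x$ to be a multiple of an isometry on each of three
orthogonal non-degenerate planes, and zero on their complement, we obtain any spectrum
$(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\lambda_3,\lambda_3,0,\dots,0)$ for $z$.
So the function is non-constant already on $X\cap\PP(E)$.
\end{proof}

\section{Invariant pencils}\label{sec:pencils}
We now eliminate all groups except those of Heisenberg type.

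\begin{proposition}\label{prop:pencils}
If $X$ is $G$-solid, then $N$ is a prime, $X=\Gr(k,V)$, and $G$ is basic of Heisenberg type.
\end{proposition}

Fix a Hermitian metric on $V$ in which the finite group under consideration is
projectively unitary. In the isotropic cases we choose it so that the unitary elements of
$\Iso(V)$ form a maximal compact subgroup. Let $K$ be the corresponding connected compact
group $\SU(N)$, $\SO(N)$ or $\Sp(N/2)$, with its Haar probability measure.
It acts transitively on $X$. Fix a point $o\in X$, and let $P$ be the orthogonal projector
onto its $k$-plane.

Concentration of measure \cite[Theorem~5.17]{Meckes} says that
$\Prob(|f-\EE f|\ge t)\le2\exp(-c_5Nt^2)$ for every $2$-Lipschitz function
$f$ on $K$, with $c_5>0$ absolute. In particular, the variance of $f$ is $O(1/N)$.
Consequently there are absolute constants $C\ge1$ and $c_0>0$ such that, for such a function,
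\begin{equation}\label{eq:tail}
f\ge0,\quad \EE f^2\ge\sigma/3\qquad\Longrightarrow\qquad
\Prob(f^2<\sigma/12)\le C\exp(-c_0N\sigma).
\end{equation}
Indeed, if $N\sigma$ exceeds a suitable constant, then $\EE f\ge\sqrt\sigma/2$ and the
concentration inequality applies. Otherwise the bound is trivial for large $C$.

\begin{lemma}\label{lem:moment}
For every unitary operator $g$ on $V$ one has
\[
\int_K\|(1-P)h^{-1}ghP\|^2\,dh\ge\frac{k\,\delta(g)}3 .
\]
\end{lemma}

\begin{proof}
The map $\Pi\colon A\mapsto(1-P)AP$ is an orthogonal projector of rank $k(N-k)$ on $\End(V)$,
and it kills the scalars. The integral equals $\langle Tg,g\rangle$, where $T$ is the average
of the $K$-conjugates of $\Pi$. The $K$-module $\End(V)$ is multiplicity free. So $T$ acts on an
irreducible summand $R$ by the scalar $\tr(\Pi\,\Pi_R)/\dim R$, where $\Pi_R$ is the
projector onto $R$.

In the linear cases there is one non-trivial summand, and the scalar is $k(N-k)/(N^2-1)$.
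In the isotropic cases there are two, namely the traceless parts of the eigenspaces
of $\dagger$. Write $A^\dagger=J^{-1}A^{\mathrm t}J$ with $J$ unitary. The map
$A\mapsto BA^{\mathrm t}B'$ has trace $\tr(B^{\mathrm t}B')$. Since $P$ has rank $k$, this gives
$|\tr(\Pi\circ\dagger)|\le k$. So both scalars are at least
\[
\frac{(k(N-k)-k)/2}{N(N+1)/2}.
\]
In all cases the scalars are at least $k/(3N)$. The traceless part of $g$ has
squared norm $N\delta(g)$.
\end{proof}

\begin{lemma}\label{lem:Poincare}
Fix $\varepsilon>0$ and put $c=\min\{c_0,\varepsilon/24\}$. Let
$\Gamma\subset\Aut(X)\cap\PGL(V)$ be a finite group such that
\[
\Sigma:=\exp(-ckN)+\sum_{g\in\Gamma\setminus\{1\}}\exp(-ck\,\ell(g))<\frac1{3C}.
\]
Let $d\ge\varepsilon N$ be an integer. Unless $X$ is of type \textup{(F)}, assume that
$e(\Gamma)$ divides $d$. Then there are two polynomials of degree $d$ on $W$ whose ratio is
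$\Gamma$-invariant and restricts to a non-constant function on $X$.
\end{lemma}

\begin{proof}
By the assumption on $d$, we can choose unitary lifts of the elements of $\Gamma$ that define
a linear action of $\Gamma$ on polynomials of degree $d$ on $W$.
For $x\in X$, let $v_x\in W$ be a unit vector representing $x$. The Poincar\'e series
\[
s_x(w)=\sum_{g\in\Gamma}\langle w,gv_x\rangle^d
\]
is a $\Gamma$-invariant polynomial.

Let $P_x$ be the projector onto the $k$-plane of $x$. If $\theta_1,\dots,\theta_k$ are the
principal angles between the $k$-planes of $x$ and $y$, then
\begin{equation}\label{eq:angles}
|\langle v_x,v_y\rangle|\le\prod\cos\theta_i
\le\exp\Bigl(-\frac12\sum\sin^2\theta_i\Bigr)
=\exp\Bigl(-\frac12\|(1-P_x)P_y\|^2\Bigr).
\end{equation}
Choose $h_1,h_2\in K$ independently at random, and put $x_i=h_io$. Consider the conditions
\begin{align*}
\|(1-P)h_i^{-1}gh_iP\|^2&\ge k\,\delta(g)/12&&(g\in\Gamma\setminus\{1\},\ i=1,2),\\
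\|(1-P)h_1^{-1}gh_2P\|^2&\ge k/12&&(g\in\Gamma).
\end{align*}
The norm in the first line is a $2$-Lipschitz function of $h_i$. By Lemma~\ref{lem:moment}
and \eqref{eq:tail}, each of these conditions fails with probability at most
$C\exp(-c_0k\,\ell(g))$. For fixed $h_1$, the norm in the second line is a $1$-Lipschitz
function of $h_2$. Its mean square is $k(N-k)/N\ge k/3$, because the average of $hPh^{-1}$ is
the scalar $k/N$. So each of these conditions fails with probability at most $C\exp(-c_0kN)$.

Since $\ell(g)\le N$, we have $|\Gamma|\exp(-ckN)\le\Sigma$. The total probability of failure
is therefore at most $3C\Sigma<1$. Fix $h_1,h_2$ satisfying all the conditions.
Then \eqref{eq:angles} gives
\[
|s_{x_i}(v_{x_i})-1|\le\Sigma,\qquad |s_{x_i}(v_{x_j})|\le\Sigma\quad(i\ne j).
\]
As $\Sigma<1/3$, the matrix $(s_{x_i}(v_{x_j}))$ is invertible. So $s_{x_1}$ and $s_{x_2}$
are linearly independent on the cone over $X$.
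\end{proof}

For permutation groups and small $k$, the sum $\Sigma$ need not be small.
In this case there is an explicit invariant.

\begin{lemma}\label{lem:power}
Let $E$ be $\CC^m$ or the hyperplane $\sum x_i=0$ in $\CC^m$, and let $4k+4\le m$.
Denote by $p_I$ the Pl\"ucker coordinates on $\Lambda^k\CC^m$. The function
\[
u=\sum_Ip_I^8\Big/\Bigl(\sum_Ip_I^4\Bigr)^2
\]
is invariant under signed permutations of the coordinates. It is non-constant on
the variety of $k$-planes in $E$ that are isotropic for $\sum x_i^2$.
\end{lemma}

\begin{proof}
Invariance is clear. Let $w_1,\dots,w_{k+1}$ be vectors with disjoint supports, each having
non-zero entries $(1,\sqrt{-1},-1,-\sqrt{-1})$. The span of
$w_1,\dots,w_{k-1},w_k+tw_{k+1}$ is an isotropic subspace of $E$. The value of $u$ on it is
$4^{-k}(1+t^8)/(1+t^4)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pencils}]
Suppose that $X$ is $G$-solid and the conclusion fails. We use the notation of
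Proposition~\ref{prop:structure}; in the linear cases put $V_0=0$, $t=1$ and $V_1=V$.
Let $\Gamma_j\subset\PGL(V_j)$ be the basic group induced on $V_j$, $j\ge1$.
Put $r_0=100!$ and $\varepsilon=1/(10r_0)$.

We shall find a subgroup $G'\subset G$ of index at most $r_0$ and a non-constant $G'$-invariant
function of degree at most $2\varepsilon N$. Since $2\varepsilon r_0N=N/5<\iota$, this
contradicts Corollary~\ref{cor:function}. In each application of Lemma~\ref{lem:Poincare}
we take $\varepsilon N\le d\le2\varepsilon N$. In the isotropic cases any even $d$ is allowed,
since the groups lift to the isometry group with kernel $\{\pm1\}$.

\smallskip
\emph{Case 1: $X$ is of linear type and $G_0$ is not standard.}
Take $G'=G_0$. In case (G) this group is not of Heisenberg type. Indeed, otherwise $N$ is an
odd prime, $X$ has no dualities, and the conclusion of the proposition holds.
So Lemma~\ref{lem:basic}(ii) provides a multiple $d$ of $e(G_0)$ in the required interval.
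In case (F) no divisibility is needed. By Lemma~\ref{lem:basic}(i) we have $\Sigma=o(1)$,
and Lemma~\ref{lem:Poincare} gives the function.

\smallskip
\emph{Case 2: $X$ is of isotropic type, $k\le N/1000$, and some $\Gamma_j$ is not standard.}
Let $G'$ be the stabilizer of $V_j$. Let $X_j\subset X$ be the variety of isotropic $k$-planes
in $V_j$; note that $k\le\frac1{10}\dim V_j$. Lemmas~\ref{lem:basic}(i)
and~\ref{lem:Poincare} apply to $\Gamma_j$ acting on $X_j$. Compose the resulting polynomials
with the projection $\Lambda^kV\to\Lambda^kV_j$. Their ratio is $G'$-invariant. It is
non-constant on $X_j$, hence on $X$.

\smallskip
\emph{Case 3: $k\le N/1000$ and all the groups $\Gamma_j$ are standard.}
Let $E=V_1$ if $t\ge1$, and $E=V_0=V$ if $t=0$. Let $G'$ be the stabilizer of $E$ in $G_0$.
Then $E$ is as in Lemma~\ref{lem:power}, and $G'$ acts on $\PP(E)$ by signed
permutations. In the isotropic cases the form on $E$ is proportional to $\sum x_i^2$.
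For a standard group this holds because its invariant bilinear form is unique up to a scalar.
Lemma~\ref{lem:power} and the projection $V\to E$ give a non-constant $G'$-invariant
function of degree at most $8$. In case (F) we pull it back from $\Gr(k,V)$, and multiply
its numerator and denominator by the eighth power of a linear form on $\Lambda^kV^*$.

\smallskip
\emph{Case 4: $k>N/1000$ and we are not in Case 1.}
Let $G'$ be the subgroup of $G_0$ that preserves each $V_j$. We lift $G'$ to $\Iso(V)$ in the
isotropic cases, and to the symmetric group in the linear cases.
By Lemma~\ref{lem:Poincare}, it suffices to show that for every fixed $c'>0$,
\begin{equation}\label{eq:large}
\sum_{g\ \text{non-scalar}}\exp(-c'N\ell(g))=o(1),
\end{equation}
where $g$ runs over the lifted group.

First we check \eqref{eq:large} for the linear group induced on a single $V_j$, with $\ell$
computed on $V_j$. This group contains at most two scalars. If $j\ge1$ and $\Gamma_j$ is not
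standard, use Lemma~\ref{lem:basic}(i). In the other cases use the inequality
$\ell(g)\ge\dim V_j-|\tr g|$. For a standard group it gives $\ell(g)\ge\supp(g)/2$.
For a signed permutation $g$ of $V_0$, with the sign chosen so that $\tr g\ge0$, it shows
that $\ell(g)$ is at least the number of basis vectors not fixed by $g$.
In both cases the sum is at most
\[
2\sum_{s\ge1}\bigl(2(N+1)^2\bigr)^s\exp(-c'Ns/2)=o(1).
\]

Now write $g=(g_0,\dots,g_t)$. The description of $\ell$ as a minimum gives
$\ell(g)\ge\sum_j\ell(g_j)$. Since $t<100$, the elements with at least one non-scalar
component contribute $o(1)$ to \eqref{eq:large}. The remaining non-scalar elements have
all $g_j=\pm1$. There are at most $2^{100}$ of them, and each satisfies
$\ell(g)\ge N-|\tr g|\ge2$. This proves \eqref{eq:large}.
\end{proof}

\section{Groups of Heisenberg type}\label{sec:Heisenberg}
Let $N=p$ be a large prime, let $X=\Gr(k,V)$, and let $G$ be of Heisenberg type.
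Here $\iota=p$, and $L^{\otimes d}$ has no semi-invariant sections for $0<d<p$.
Instead of a pencil we use a linear projection to $\PP^{p-1}$.

\begin{proposition}\label{prop:Heisenberg}
If $6\le k\le p/2$, then $X$ is not $G$-solid.
\end{proposition}

\noindent{\bf Notation.}
The group $G$ is contained in $\Gamma=M\rtimes\SL_2(\FF_p)$, where $M=(\ZZ/p\ZZ)^2$.
We have $|\Gamma|<p^5$. Write $\bar g$ for the image of $g\in\Gamma$ in $\SL_2(\FF_p)$.
The group $\tilde\Gamma=p^{1+2}\rtimes\SL_2(\FF_p)$ has an irreducible Weil representation of
dimension $p$ for each non-trivial character of its center \cite{Gerardin}, and $V$ is one of them.
Let $V'$ be the one with the same central character as $\Lambda^kV$. Denote by
$\chi$, $\chi'$ and $\psi$ the characters of $V$, $V'$ and $\Lambda^kV$.
Their absolute values are functions on $\Gamma$.

By \eqref{eq:trace}, each of $|\chi(g)|^2$ and $|\chi'(g)|^2$ equals $0$ or $|\ker(\bar g-1)|$,
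and both vanish on $M\setminus\{1\}$. In particular, $|\chi(g)|\le\sqrt p$ for $g\ne1$.
Since lifts of the elements of $M$ form an orthogonal basis of $\End(V')$, we also have
\begin{equation}\label{eq:coset}
\sum_{h\in gM}|\chi'(h)|^2=p^2\qquad\text{for all } g\in\Gamma.
\end{equation}

\begin{lemma}\label{lem:wedge}
Let $g\in\Gamma\setminus\{1\}$.
\begin{enumerate}
\item If $|\chi(g^j)|\le p^{\theta j}$ for all $j\ge1$, then $|\psi(g)|\le p^{\theta k}$.
The hypothesis always holds with $\theta=1/2$.
\item $|\psi(g)|\le(p+1)\exp(-k/4)\binom pk$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\psi(g)$ is the average over $\pi\in\Sym_k$ of
$\operatorname{sgn}(\pi)\prod\chi(g^j)$, where $j$ runs over the cycle lengths of $\pi$.
This gives (i).

For (ii), put $\rho=k/(p-k)$. If $|z|=\rho$ and $|\lambda|=1$, then
$|1+z\lambda|^2=(1+\rho)^2-2(\rho-\operatorname{Re}z\lambda)$. Multiplying over the
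eigenvalues of a lift of $g$, we get
\[
|\det(1+zg)|\le(1+\rho)^p\exp\Bigl(-\frac{\rho\,(p-\sqrt p)}{(1+\rho)^2}\Bigr)
\le(1+\rho)^p\exp(-k/4).
\]
The coefficient of $z^k$ in $\det(1+zg)$ is $\psi(g)$. The largest of the $p+1$ terms in
the binomial expansion of $(1+\rho)^p$ is $\binom pk\rho^k$. So (ii) follows from
Cauchy's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Heisenberg}]
We claim that $V'$ is a constituent of $\Lambda^kV$. By the orthogonality relations, it is
enough to prove that
\begin{equation}\label{eq:error}
\sum_{g\in\Gamma\setminus\{1\}}|\psi(g)|\,|\chi'(g)|<p\binom pk .
\end{equation}
By \eqref{eq:coset} and the Cauchy--Schwarz inequality, $\sum_g|\chi'(g)|<p^5$.
So \eqref{eq:error} holds whenever $|\psi(g)|\le p^{-4}\binom pk$ for all $g\ne1$.
For $k\ge40\log p$ this follows from Lemma~\ref{lem:wedge}(ii). For $9\le k<40\log p$ it
follows from Lemma~\ref{lem:wedge}(i), because
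\[
p^{k/2}\Big/\binom pk\le(k^2/p)^{k/2}\le(k^2/p)^{9/2}=o(p^{-4}).
\]

Let $k\in\{6,7,8\}$. Elements of $M$ contribute nothing to the sum in \eqref{eq:error}.
We divide the others into four classes. For each class the table gives a bound for
$\sum|\chi'(g)|$ and an admissible value of $\theta$ in Lemma~\ref{lem:wedge}(i).
\[
\begin{array}{l|c|c}
&\sum|\chi'(g)|&\theta\\\hline
\bar g\ne1\text{ is unipotent}&p^{7/2}&1/2\\
\bar g=-1&p^2&1/2\\
\bar g\text{ has order }3&O(p^4)&1/3\\
\text{all other }\bar g\ne1&p^5&1/4
\end{array}
\]
In the first line there are $p^2-1$ cosets of $M$. By \eqref{eq:coset}, each contains exactly
$p$ elements with $\chi'\ne0$, and $|\chi'|=\sqrt p$ on them. In the other lines
$|\chi(g)|,|\chi'(g)|\le1$. The group $\SL_2(\FF_p)$ has $O(p^2)$ elements of order $3$.
The values of $\theta$ follow from the bound $|\chi(g^j)|\le\sqrt p$ for $\bar g^j\ne1$.
Thus the left side of \eqref{eq:error} is
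\[
O\bigl(p^{7/2+k/2}+p^{4+k/3}+p^{5+k/4}\bigr)=o(p^{k+1}),
\]
and the claim is proved.

An equivariant surjection $\Lambda^kV\to V'$ defines a $G$-invariant linear subsystem
of $|L|$ of dimension $p-1$. Let $m$ be the dimension of the image of the corresponding map
$X\dashrightarrow\PP(V')$. Since $X$ spans $\PP(\Lambda^kV)$, we have $m\ge1$.
Also $m\le p-1$, which is less than both $\iota=p$ and $\dim X$.
By Lemma~\ref{lem:system}, the variety $X$ is not $G$-solid.
\end{proof}

\end{document}
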